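\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\la}{\langle\,}
\newcommand{\ra}{\,\rangle}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PL}{\mathrm{PL}(I)}

\begin{document}

\title[Growth rates in arbitrary generators]{Lower bounds of the growth rate
for Thompson's groups $F(p)$ in arbitrary generators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a finitely generated non-abelian group of piecewise linear
homeomorphisms of an interval has growth rate at least $1+\sqrt2$ in every
finite generating set. The inequality is strict unless the group is
metabelian. In particular it is strict for all generating sets of all
Thompson's groups $F(p)$. The constant is sharp: it is the minimal growth
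rate of a certain normal subgroup of $F=F(2)$, although no generating set of
that subgroup attains it. We also show that the minimal growth rate of $F(p)$
is at most $7$ for all $p$. Its exact value remains unknown.
\end{abstract}

\maketitle

\section*{Introduction}

Most of what is known about the growth of the generalized Thompson's groups
$F(p)$ concerns their natural generators $x_0$, \dots, $x_{p-1}$. For
$F=F(2)$, Guba \cite{Gu04} showed that the growth rate in these generators is
at least $(3+\sqrt5)/2$. Elder, Fusy and Rechnitzer \cite{EFR} bounded it
from above by $2.62167\ldots$\,. Burillo and Guba \cite{BG} extended the
lower bound to all $p$, and their bound is linear in $p$. These lower bounds
come from normal forms, so they are tied to one generating set.

To get an invariant of a group $G$, one takes the infimum $\Omega(G)$ of its
growth rates over all finite generating sets. This {\em minimal growth
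rate\/} is known exactly for few groups. It may equal $1$ for a group of
exponential growth \cite{Wilson}. Sauer and Schesler \cite{SS} recently
showed that this happens for Thompson's group $V$, and asked whether it
happens for $T$. On the other hand, de la Harpe \cite{dlH} deduced
$\Omega(F)>1$ from the fact that $F$ is an HNN extension. A theorem of Mann
\cite{Mann} on HNN extensions gives $\Omega(F)\ge(1+\sqrt5)/2$, which is the
best bound we have found in the literature.
\vspace{1ex}

The aim of this paper is to find the optimal lower bound that holds for all
generating sets of all non-abelian groups of piecewise linear homeomorphisms
of an interval. No restriction is placed on slopes or breakpoints. The answer
is $1+\sqrt2=2.414\ldots$\,, and only a metabelian group can have a
generating set with exactly this growth rate.

One cannot raise the constant by excluding solvable groups. We show that the
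subgroup $K$ of $F$ generated by $x_0$ and the simple group $F'$ has
$\Omega(K)=1+\sqrt2$. Thus the infimum is not attained for $K$. This
contrasts with hyperbolic groups, for which it is always attained \cite{FS}.
Earlier examples where it is not attained can be found in
\cite{Sambusetti,Wilson}. We also show that the linear lower bound of
\cite{BG} is a feature of the natural generators: although $F(p)$ needs $p$
generators, $\Omega(F(p))\le7$ for all $p$.

The closest earlier work is that of Bucher and Talambutsa \cite{BT}. They
computed the minimal growth rates of some ascending HNN extensions by playing
ping-pong on Bass--Serre trees, and deduced that
$\Omega(\zz\wr\zz)=1+\sqrt2$. We follow them in looking for free submonoids
and in dividing into cases according to the ratio of two translation lengths.
In our setting this ratio may be irrational and no splitting is given. The
role of the tree is played by the first point at which a word stops being a
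translation.

We fall short of answering the two main questions in this area. We do not
compute $\Omega(F)$, and we do not decide whether $\Omega(T)>1$. For $T$ we
only prove that the growth rates stay away from $1$ along any sequence of
generating sets whose limit contains a suitable direct product.

The paper is organized as follows. Section \ref{prel} contains definitions
and two elementary lemmas. In Section \ref{lev} we choose two generators and
a coordinate adapted to them, and attach an invariant to words in these
generators. The lower bound is proved in Section \ref{low}, and its sharpness
in Section \ref{sharp}. Section \ref{fp} gives the consequences for $F(p)$
and $T$.

\section{Preliminaries}
\label{prel}

All maps act on the right. By $\PL$ we denote the group of orientation
preserving piecewise linear homeomorphisms of $I=[0,1]$ with finitely many
breakpoints. The group $F(p)$ consists of the elements whose slopes are
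powers of $p$ and whose breakpoints lie in $\zz[\,\frac1p\,]$. It is
generated by $x_0$, \dots, $x_{p-1}$ and has the presentation
\begin{equation}\label{pres}
\la x_i\ (i\ge0)\mid x_jx_i=x_ix_{j+p-1}\ (i<j)\ra,
\end{equation}
see \cite{Br87,CFP}.

An {\em orbital\/} of a subgroup $G\le\PL$ is a component of the set of
points moved by $G$. The orbitals of $\la a\ra$ are the {\em bumps\/} of $a$.
We say that $G$ is abelian (metabelian) {\em on\/} an orbital if its
restriction to this orbital is. Clearly $G$ is abelian (metabelian) if and
only if it is so on each orbital.

\begin{lem}
\label{centr}
Let $J$ be a bump of $a\in\PL$. Any two elements of $\PL$ that preserve $J$
and commute with $a$ on $J$ commute with each other on $J$.
\end{lem}

\proof
Their commutator has slope $1$ at the left end of $J$, so it fixes all points
close to this end. Its set of fixed points in $J$ is invariant under $a$.
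Every orbit of $a$ in $J$ accumulates at the left end, so this set is all of
$J$.
\endproof

Let $S$ be a finite generating set of a group $G$, and let $\gamma_n$ be the
number of elements of length at most $n$. The {\em growth rate\/} is
$$
\omega(G,S)=\lim_{n\to\infty}\gamma_n^{1/n}=\inf_{n\ge1}\gamma_n^{1/n},
$$
and $\Omega(G)=\inf_S\omega(G,S)$. The length of a word $w$ is denoted by
$|w|$.

\begin{lem}
\label{kraft}
Suppose that the words $w_1$, $w_2$, \dots\ over $S^{\pm1}$ freely generate a
free submonoid of $G$, and let $0<z<1$. If $\sum_iz^{|w_i|}\ge1$, then
$\omega(G,S)\ge1/z$. If the sum is greater than $1$, then $\omega(G,S)>1/z$.
\end{lem}

\proof
Let $\ell$ be the length function on $G$. Then
$$
\sum_{g\in G}z^{\ell(g)}\ge\sum_{m\ge0}\Bigl(\sum_iz^{|w_i|}\Bigr)^m=\infty,
$$
while the left hand side converges for $z<1/\omega(G,S)$. If the sum exceeds
$1$, then a finite part of it still exceeds $1$ at a slightly smaller value
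of $z$.
\endproof

\section{Levels of letters}
\label{lev}

In this Section and the next one, we fix a group $G\le\PL$ with a finite
generating set $S$, and an orbital $O=(u,v)$ on which $G$ is not abelian.

Every element of $G$ fixes $u$ and is linear on a right neighbourhood of $u$.
Some $a\in S$ has slope different from $1$ there. We claim that there is
$b\in S$ such that
\begin{itemize}
\item[$(*)$] $a$ and $b$ do not commute on the orbital of $\la a,b\ra$ whose
left end is $u$.
\end{itemize}
Indeed, let $J$ be the bump of $a$ with left end $u$. A generator for which
$(*)$ fails preserves $J$ and commutes with $a$ on it. If this were so for
all generators, then $J=O$ and $G$ would be abelian on $O$ by Lemma
\ref{centr}.

Condition $(*)$ is not affected by inverting $a$ or $b$, or by interchanging
them. So we may assume that their slopes at $u$ are $\lambda$ and
$\lambda^\rho$, respectively, where
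$$
0<\lambda<1\qquad\mbox{and}\qquad\rho=0\ \mbox{ or }\ \rho\ge1.
$$
From now on $J$ is the bump with left end $u$ of this element $a$.

Put $\theta(x)=\ln(x-u)/|\ln\lambda|$ for $x$ close to $u$, and extend
$\theta$ to $J$ by the rule $\theta(xa)=\theta(x)-1$. This is an increasing
homeomorphism from $J$ onto $\rr$, and we use it to identify $J$ with $\rr$.
Now $xa=x-1$ for all real $x$. Each $g\in G$ coincides near $-\infty$ with
the translation by some number $\tau(g)$. The map $\tau\colon G\to\rr$ is a
homomorphism with $\tau(a)=-1$ and $\tau(b)=-\rho$.

By $(*)$, the element $b$ is not a translation on the whole of $\rr$. Adding
a constant to $\theta$, we arrange that $(-\infty,0]$ is the largest
half-line on which $xb=x-\rho$. Let $\delta$ be the right germ at $0$ of the
map $x\mapsto xb+\rho$. It is nontrivial. It has infinite order, because a
periodic point of an increasing map is a fixed point.

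Let $w$ be a word in $a^{\pm1}$, $b^{\pm1}$. To each occurrence of $b^{\pm1}$
in $w$ we assign a {\em level\/}:
\begin{itemize}
\item if $w=w_1bw_2$, then the level of this letter is $\tau(w_1)$;
\item if $w=w_1b^{-1}w_2$, then the level of this letter is $\tau(w_1)+\rho$.
\end{itemize}
Let $n_t(w)$ be the sum of the exponents of the occurrences of level $t$.

\begin{lem}
\label{top}
Let $w$ and $w'$ be words that are equal in $G$. If all levels in both words
are at most $t$, then $n_t(w)=n_t(w')$.
\end{lem}

\proof
We show by induction on $|w|$ that for all small $y\ge0$,
\begin{equation}\label{germ}
(-t+y)w=-t+\tau(w)+y\delta^{\,n_t(w)}.
\end{equation}
The letters $a^{\pm1}$ are translations, so appending them preserves
(\ref{germ}).

Suppose that we append a letter $b$ of level $l$. By the inductive
assumption, it is applied to points close to $l-t$. If $l<t$, then it
translates them by $-\rho$. If $l=t$, then it sends $y$ to $-\rho+y\delta$.

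Suppose that we append a letter $b^{-1}$ of level $l$. It is applied to
points close to $l-t-\rho$. If $l<t$, then it translates them by $\rho$. If
$l=t$, then it sends $-\rho+y$ to $y\delta^{-1}$.

This proves (\ref{germ}). Since $\tau(w)=\tau(w')$ and $\delta$ has infinite
order, the lemma follows.
\endproof

\section{Free submonoids and the lower bound}
\label{low}

We begin with the case $\rho>1$.

Let $\ve=\pm1$, and let $c$ be a word whose last letter is $b^\eta$,
$\eta=\pm1$. Consider the word $b^\ve c$ and measure the levels of its
letters relative to the level of its first letter. If the last letter has
relative level $t$, then we say that $c$ has {\em type\/} $(t,\eta)$ after
$b^\ve$. We call $c$ a {\em link after\/} $b^\ve$ if
\begin{itemize}
\item all other letters $b^{\pm1}$ of $c$ have relative level less than $t$;
\item either $t<0$ or $(t,\eta)=(0,\ve)$.
\end{itemize}

Suppose that for each $\ve$ we have chosen a set of links after $b^\ve$ with
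pairwise distinct types. A {\em chain\/} is a finite sequence $c_1$, \dots,
$c_m$ of chosen links in which $c_1$ is a link after $b$, and each $c_{i+1}$
is a link after the last letter of $c_i$.

\begin{lem}
\label{chain}
Different chains have different products in $G$.
\end{lem}

\proof
Take two different chains with the same product and cancel their common
initial links. The remaining words $r$ and $r'$ are equal in $G$. They follow
the same letter $b^\ve$, and we measure all levels relative to it. This
shifts the levels in $r$ and in $r'$ by the same constant.

Suppose that $r$ is not empty and its first link has type $(t,\eta)$. The
levels of the last letters of the links do not increase along $r$, and two
consecutive ones can be equal only if the exponents are equal. Every other
letter $b^{\pm1}$ has a smaller level than the last letter of its link.
Hence the maximal level in $r$ is $t$, and the sum of the exponents at this
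level is nonzero and has the sign of $\eta$.

The same applies to $r'$ if it is not empty, with a type
$(t',\eta')\ne(t,\eta)$. Look at the maximal level that occurs in $r$ or
$r'$. Either it occurs in only one of the words, or the two sums of exponents
at this level have opposite signs. Both cases contradict Lemma \ref{top}.
\endproof

\begin{lem}
\label{big}
If $\rho>1$, then $\omega(G,S)>2.45$.
\end{lem}

\proof
We choose the following links.
$$
\begin{array}{c|l|l}
\mbox{after}&\mbox{link}&\mbox{type}\\ \hline
b&a^kb\quad(k\ge-\rho)&(-\rho-k,\,1)\\
b&a^kb^{-1}\quad(k\ge1)&(-k,\,-1)\\
b^{-1}&a^kb\quad(k\ge1)&(-k,\,1)
\end{array}
$$
If $1<\rho<2$, then we add three more links after $b$.
$$
\begin{array}{l|c|l}
\mbox{link}&\mbox{level of its first letter }b^{\pm1}&\mbox{type}\\ \hline
ba^{-1}b^{-1}&-\rho&(1-\rho,\,-1)\\
ba^{-2}b&-\rho&(2-2\rho,\,1)\\
ab^{-1}a^{-1}b&-1&(0,\,1)
\end{array}
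$$
These are links because $-\rho<1-\rho<0$ and $-\rho<2-2\rho<0$. All the types
are distinct because $\rho$ is not an integer.

Let $A$ be the set of chosen links after $b$ that end with $b$, and let $B$
be the set of those that end with $b^{-1}$. Let $C$ be the set of chosen
links after $b^{-1}$. By Lemma \ref{chain}, the words from $A$ together with
the products $cc'$, where $c\in B$ and $c'\in C$, freely generate a free
monoid. Denote by $A(z)$, $B(z)$, $C(z)$ the generating functions of the
three sets. By Lemma \ref{kraft}, it suffices to check that
$A(z)+B(z)C(z)>1$ at $z=0.408<1/2.45$. At this point
$$
\frac z{1-z}>0.6891,\qquad\frac{z^2}{1-z}>0.2811,
$$
$$
z^2>0.1664,\qquad z^3>0.0679,\qquad z^4>0.0277.
$$
If $\rho\ge2$, then
$$
A+BC\ge\frac z{1-z}+z^2+z^3+\Bigl(\frac{z^2}{1-z}\Bigr)^2>0.9234+0.0790>1.
$$
If $1<\rho<2$, then
$$
A+BC=\frac z{1-z}+z^2+2z^4+\Bigl(\frac{z^2}{1-z}+z^3\Bigr)\frac{z^2}{1-z}
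>0.9109+0.0981>1.
$$
\endproof

It remains to consider $\rho=0$ and $\rho=1$. In these cases put
$e=ba^{-\rho}$. This element is the identity on $(-\infty,0]$, and its right
germ at $0$ is $\delta$.

Suppose that $g\in G$ is the identity near $-\infty$ but not on all of $\rr$.
Its {\em starting point\/} is the largest $s$ such that $g$ is the identity
on $(-\infty,s]$. If $h\in G$ and $sh\in\rr$, then $h^{-1}gh$ has starting
point $sh$. In particular, $e_k=a^kea^{-k}$ has starting point $k$.

\begin{lem}
\label{free}
Let $P\subseteq G$ consist of elements that are the identity on
$(-\infty,0]$. Suppose that for any distinct $f,g\in P$, the element
$g^{-1}f$ moves some point of $(0,1)$. Then the elements $fa$, $f\in P$,
freely generate a free monoid.
\end{lem}

\proof
We have
$$
f_1a\,f_2a\cdots f_ma=f_1\cdot(af_2a^{-1})\cdots(a^{m-1}f_ma^{1-m})\cdot a^m,
$$
and each factor in parentheses is the identity on $(-\infty,1]$. Suppose that
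this product equals $g_1a\cdots g_na$, where $g_i\in P$. Applying $\tau$
gives $m=n$. Hence $g_1^{-1}f_1$ is the identity on $(-\infty,1]$, and so
$f_1=g_1$. Now cancel $f_1a$ and use induction.
\endproof

The lemma applies to $P=\{\,e^n\mid n\in\zz\,\}$. If $\rho=0$, then
$e^na=b^na$ is a word of length $|n|+1$. If $\rho=1$, then $e^na$ equals
$(ba^{-1})^{n-1}b$ for $n\ge1$, and $(ab^{-1})^{|n|}a$ for $n\le0$. The
generating functions of these two families of words are
\begin{equation}\label{two}
\frac{z(1+z)}{1-z}\qquad\mbox{and}\qquad\frac{2z}{1-z^2}.
\end{equation}
Each of them equals $1$ when $z^2+2z=1$, that is, at $z=1/(1+\sqrt2)$.
Therefore $\omega(G,S)\ge1+\sqrt2$.

To get a strict inequality, we need one more free generator.

\begin{lem}
\label{extra}
Let $\rho\in\{0,1\}$. If $G$ is not metabelian on $O$, then some element of
$G$ has its starting point in $(0,1)$.
\end{lem}

\proof
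Assume the contrary. Conjugating by powers of $a$, we see that all starting
points are integers. Let $N$ be the kernel of $\tau$.

Let $g\in G$. For all sufficiently large negative integers $k$, the element
$g^{-1}e_kg$ has starting point $k+\tau(g)$. So $\tau(g)$ is an integer, and
$G=N\la a\ra$.

Next, every $g\in N$ fixes all integers. Otherwise let $k$ be the smallest
integer moved by $g$. Replacing $g$ by its inverse if necessary, we have
$kg<k$. Since $g$ fixes $k-1$, the starting point $kg$ of $g^{-1}e_kg$ lies
strictly between $k-1$ and $k$, which is impossible.

It follows that $G$ preserves $J$, so $J=O$. Consider a commutator of two
elements of $N$. These elements fix every integer and are piecewise linear in
the original coordinate. Hence their commutator is the identity on a right
neighbourhood of every integer. It cannot have an integer starting point, so
it is the identity on $O$. Thus $N$ is abelian on $O$, and $G$ is metabelian
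on $O$. This is a contradiction.
\endproof

Let $r$ be an element with starting point in $(0,1)$. The set
$P=\{\,e^n\mid n\in\zz\,\}\cup\{r\}$ also satisfies the condition of Lemma
\ref{free}. Indeed, $r^{-1}e^n$ has germ $\delta^n\ne1$ at $0$ if $n\ne0$,
and $r$ itself moves points of $(0,1)$. A word for $ra$ adds a positive term
to (\ref{two}), so $\omega(G,S)>1+\sqrt2$ by Lemma \ref{kraft}.

If $G$ is not metabelian, then $O$ can be chosen so that $G$ is not
metabelian on $O$. Together with Lemma \ref{big}, this proves our main
result.

\begin{thm}
\label{main}
Let $G$ be a non-abelian subgroup of $\PL$, and let $S$ be any finite
generating set of $G$. Then
$$
\omega(G,S)\ge1+\sqrt2.
$$
If $G$ is not metabelian, then the inequality is strict.
\end{thm}

\section{A subgroup of $F$ with minimal growth rate $1+\sqrt2$}
\label{sharp}

Here we use the action of $F$ on the real line, see \cite{BeBr,CFP}. In this
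model, $F$ consists of the piecewise linear homeomorphisms of $\rr$ that have
finitely many breakpoints, all dyadic, have slopes that are powers of $2$,
and are integer translations near $\pm\infty$. The generator $x_0$ becomes a
unit translation. Let $t$ be the translation by $+1$. The commutator subgroup
$F'$ consists of the elements with bounded support.

For a closed interval $D$ with dyadic ends, let $F_D$ be the subgroup of
elements supported in $D$. It is isomorphic to $F$ and acts transitively on
the dyadic points inside $D$. Its commutator subgroup consists of the
elements that are trivial near both ends of $D$.

Let $K=\la t\ra F'$. It is a normal subgroup of $F$, and it contains copies
of $F$. We will construct generating pairs of $K$ that approximate the
standard generators of $\zz\wr\zz$. Placing several elements far apart along
one line is a device of B.~H.~Neumann and H.~Neumann \cite{NN}. For its use
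in estimating growth rates, see \cite{BE}.

\begin{lem}
\label{gens}
There are elements $g_1$, \dots, $g_{2m}$, each supported in $[-1/8,7/8]$ or
in $[3/8,11/8]$, such that $K$ is generated by $t$ and the commutators
$[g_1,g_2]$, \dots, $[g_{2m-1},g_{2m}]$.
\end{lem}

\proof
Let $D$ and $E$ be intervals with dyadic ends whose interiors meet. Then
$F_D$ and $F_E$ generate $F_{D\cup E}$. Indeed, the group they generate is
transitive on the dyadic points inside $D\cup E$. An element of
$F_{D\cup E}$ that fixes a dyadic point inside $D\cap E$ is a product of
elements of $F_D$ and $F_E$.

Hence $F'$ is generated by the conjugates of $F_{[0,3/4]}$ and
$F_{[1/2,5/4]}$ by powers of $t$. These two groups are finitely generated.
They lie in the commutator subgroups of $F_{[-1/8,7/8]}$ and
$F_{[3/8,11/8]}$, respectively. It remains to write their generators as
products of commutators.
\endproof

We write $g^{(k)}$ for $t^{-k}gt^k$. Its support is that of $g$ shifted by
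$k$. Two conjugates $g_i^{(k)}$ and $g_j^{(l)}$ have disjoint supports if
$|k-l|\ge2$, and also if $i=j$ and $k\ne l$. For $n\ge2$, put
$$
b_n=\prod_{i=1}^{2m}g_i^{(2^in)}.
$$

The conjugate $b_n^{(-2^jn)}$ is the product of the elements $g_i$ shifted by
$(2^i-2^j)n$. If $j\ne k$, then $2^i-2^j=2^l-2^k$ holds only for $i=j$ and
$l=k$. So the only factors of $b_n^{(-2^jn)}$ and $b_n^{(-2^kn)}$ whose
supports can meet are $g_j$ and $g_k$. This gives
$$
\bigl[\,b_n^{(-2^jn)},\,b_n^{(-2^kn)}\,\bigr]=[g_j,g_k].
$$
By Lemma \ref{gens}, the set $S_n=\{t,b_n\}$ generates $K$.

If $1\le k\le n$, then $b_n$ and $b_n^{(k)}$ have disjoint supports, because
$|2^in+k-2^jn|\ge n\ge2$ for $i\ne j$. Thus $t$ and $b_n$ satisfy the first
$n$ relations of the presentation
$$
\zz\wr\zz=\la t,b\mid[\,b,t^{-k}bt^k\,]=1\ (k\ge1)\ra.
$$
Let $\gamma_R$ be the size of the ball of radius $R$ in $\zz\wr\zz$ in these
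generators. Its growth rate $\lim\gamma_R^{1/R}$ equals $1+\sqrt2$, see
\cite{Parry,BT}. For a fixed $R$, all equalities between words of length at
most $R$ in $\zz\wr\zz$ follow from finitely many relations. So for large $n$
the ball of radius $R$ in $(K,S_n)$ has at most $\gamma_R$ elements, and
$\omega(K,S_n)\le\gamma_R^{1/R}$. Letting $R\to\infty$, we obtain
$\limsup\omega(K,S_n)\le1+\sqrt2$.

The group $K$ is not metabelian, so Theorem \ref{main} now gives

\begin{thm}
\label{kk}
The minimal growth rate of $K=\la x_0\ra F'$ equals $1+\sqrt2$, and it is not
attained on any finite generating set. In particular, the set of growth rates
of $K$ is not well ordered.
\end{thm}

\section{Minimal growth rates of $F(p)$ and $T$}
\label{fp}

Theorem \ref{main} applies to each $F(p)$. For an upper bound, consider the
generators
$$
y_i=x_ix_{i+1}^{-1}\quad(0\le i\le p-2),\qquad y_{p-1}=x_{p-1}.
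$$
If $j\ge i+2$, then $x_i^{-1}x_jx_i=x_{i+1}^{-1}x_jx_{i+1}$ by (\ref{pres}),
so $y_i$ commutes with $x_j$. Hence $y_i$ and $y_j$ commute whenever
$|i-j|\ge2$. The growth of groups defined by these commutation relations
alone was studied by Vershik, Nechaev and Bikbov \cite{VNB}. We repeat the
short estimate that we need.

Among the geodesic words for a given element, take one whose sequence of
subscripts is lexicographically smallest. It has the form
$y_{i_1}^{k_1}\cdots y_{i_m}^{k_m}$, where all $k_l$ are nonzero, and each
difference $d=i_{l+1}-i_l$ satisfies $d\ge-1$ and $d\ne0$. The sum of
$2^{-d}$ over all such $d$ is $3$. Give a sequence $i_1$, \dots, $i_m$ the
weight $2^{-(i_m-i_1)}$. Each weight is at least $2^{1-p}$, and the total
weight is at most $p\,3^{m-1}$. So there are at most $p\,2^{p-1}3^{m-1}$
sequences. The spherical growth series in the generators $y_i$ is therefore
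bounded by
$$
1+p\,2^{p-1}\sum_{m\ge1}3^{m-1}\Bigl(\frac{2z}{1-z}\Bigr)^m,
$$
which converges for $0<z<1/7$. We have proved

\begin{thm}
\label{fpthm}
Let $p\ge2$. The growth rate of $F(p)$ is greater than $1+\sqrt2$ in every
finite generating set, and
$$
1+\sqrt2\le\Omega(F(p))\le7.
$$
\end{thm}

For comparison, the growth rate of $F(p)$ in its natural generators is at
least $(p-1/2)\log_2e+1/2+o(1)$ by \cite{BG}. So these generators are far
from optimal for large $p$. For $p=2$, Theorem \ref{fpthm} and \cite{EFR}
give
$$
2.414<\Omega(F)<2.622.
$$
\vspace{0.5ex}

Finally, we turn to the group $T$ acting on the circle. The usual way to
prove that $\Omega(G)=1$ is to find generating sets that converge, in the
space of marked groups, to a group of slow growth such as Grigorchuk's group.
That group contains a direct product of two non-metabelian subgroups. The
next result rules out all such limits for $T$.

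\begin{thm}
\label{tt}
Let $S_n$ be generating sets of $T$ such that $(T,S_n)$ converges to a marked
group containing $H_1\times H_2$, where $H_1$ is not metabelian and $H_2$ is
not abelian. Then $\liminf\omega(T,S_n)>1$.
\end{thm}

\proof
We may assume that $H_1$ and $H_2$ are finitely generated. Fix words for
their generators. Fix also two non-commuting elements $g$, $h$ of $H_1'$,
written as products of commutators of words in the generators of $H_1$. Let
$L$ bound the lengths of these two words in the marking.

For large $n$, the same words define in $T$ two subgroups that commute with
each other. The second subgroup is not abelian, and $g$, $h$ are
non-commuting elements of the commutator subgroup of the first. We keep the
same notation for them.

A torsion group of orientation preserving homeomorphisms of the circle acts
freely, so it is abelian by H\"older's theorem. Hence $H_2$ contains an
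element $f$ of infinite order. Every element of $T$ has a periodic point
\cite{GhS}, so some nontrivial power of $f$ has a fixed point. The boundary
of the fixed set of this power is finite, nonempty and invariant under $H_1$.
The group $H_1$ preserves its cyclic order, so $H_1'$ fixes it pointwise.

Cutting the circle at a common fixed point of $g$ and $h$, we embed
$\la g,h\ra$ into $\PL$. Theorem \ref{main} gives
$\omega(T,S_n)^L\ge1+\sqrt2$.
\endproof

Two problems remain open. The first is to compute $\Omega(F)$, and in
particular to decide whether it is attained on $x_0$, $x_1$. The second is to
bound the growth of $T$ for generating sets in which no two short
non-commuting words have a common fixed point. By the last step of the proof
above, this is the only case of the question of Sauer and Schesler that is
left.

\end{document}
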